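\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\p}{\textnormal{\textsf P}}
\newcommand{\E}{\textnormal{\textsf E}}
\newcommand{\un}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\an}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Collisions of RWRE in higher dimensions]{At most two walkers meet infinitely often in a directionally transient random environment of dimension $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
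We study $k\ge2$ independent walkers in a common i.i.d.\ environment on $\Z^d$, $d\ge2$, which is transient in some direction. Under uniform ellipticity, we prove that they meet infinitely often if and only if $d=k=2$. The number of meetings up to time $n$, divided by $\log n$, then has an exponential limit law. We also allow arbitrarily deep traps, assuming only spatial moments. Three walkers still meet finitely often, and two planar walkers undergo a transition when the tail exponent of the regeneration time equals $2$. Deep traps prevent meetings, which is the opposite of their effect in dimension one.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Motivation and main results}

How many independent walkers can occupy the same site at the same time infinitely often? For simple random walks the question goes back to P\'olya \cite{Pol}. Two walkers do so in $\Z$ and $\Z^2$ but not in $\Z^3$, and three walkers do so only in $\Z$. On general graphs, recurrence does not decide the matter \cite{KP}. Criteria for reversible walks were given in \cite{BPS,HP}, and planar dynamic conductances were treated in \cite{HH}.

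For random walks in random environment (RWRE) on $\Z$, the answer can be very different. Any number of Sinai walkers in a common environment meet infinitely often \cite{GKP}; see \cite{DGP18,Dev} for mixed systems. Devulder, Gantert and P\`ene \cite{DGP19} proved that this persists for transient walks with zero speed, because a deep valley of the potential can hold all the walkers at once.

In dimension $d\ge2$ there is in general no potential and no reversible measure, and we know of no earlier work on simultaneous meetings for this model. The closest results concern intersections of paths, regardless of time. Rassoul-Agha and Sepp\"al\"ainen \cite{RS} bounded the expected number of intersections of two ballistic walkers (see also \cite{BSS}). Berger and Zeitouni \cite{BZ} showed that two distant ballistic walkers are unlikely to intersect when $d\ge4$. Such estimates cannot settle the question for $d=2,3$, where even homogeneous walks with drift have infinitely many intersections. In this paper we treat directionally transient walks in all dimensions $d\geq2$.

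Let $(\omega(x,\cdot))_{x\in\Z^d}$ be i.i.d.\ probability vectors indexed by the $2d$ unit vectors, with joint law $\p$ and expectation $\E$. Given $\omega$, let $S^{(1)},\dots,S^{(k)}$ be independent Markov chains started at $x_1,\dots,x_k$, which jump from $x$ to $x+e$ with probability $\omega(x,e)$. Their law is the \emph{quenched law}, and its average over $\omega$ is the \emph{annealed law}. For one walker $S$ started at $x$, the quenched law is $P_\omega^x$. For $x=0$ the annealed law is $\PP$.

The walkers \emph{meet} at time $n$ if $S^{(1)}_n=\dots=S^{(k)}_n$. This can only happen if the starting points have the \emph{same parity}, meaning that all $|x_a-x_b|_1$ are even. We always assume ellipticity: $\omega(0,e)>0$ a.s.\ for every $e$. The environment is \emph{uniformly elliptic} if these probabilities are bounded below by a positive constant. Almost sure statements refer to the annealed law, so they also hold under the quenched law for almost every $\omega$.

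\begin{thm}\label{T1}
Let $d,k\ge2$. Assume uniform ellipticity, and that $\PP(S_n\cdot\ell\to\infty)=1$ for some unit vector $\ell\in\mathbb R^d$. Let $x_1,\dots,x_k$ have the same parity. Then almost surely the walkers meet infinitely often if $d=k=2$, and finitely often in every other case.
\end{thm}

Without uniform ellipticity, directional transience is compatible with very deep traps and zero speed. To describe this situation, call $x\cdot e_1$ the \emph{level} of $x$. Let $T_n$ be the hitting time of level $n$, and let $D$ be the first time at which the walker is below its starting level. A level $n$ is a \emph{cut level} if the walker never goes below $n$ after $T_n$. Let $\tau_1$ be the hitting time of the first cut level $n\geq1$, and let $R_1=\max_{t\le\tau_1}|S_t|$. Our hypothesis is
\begin{equation}\tag{R}\label{R}
S_n\cdot e_1\to\infty\ \text{ and }\ \tau_1<\infty\quad\PP\text{-a.s.},\qquad \EE[R_1^p]<\infty\ \text{ for all }p.
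\end{equation}
It follows from Sznitman's condition $(T')$, after relabelling the axes, and it involves no moment of $\tau_1$. It implies that $\beta:=\PP(D=\infty)>0$. Put $\hP=\PP(\cdot\mid D=\infty)$, write $\tau$ for $\tau_1$ under $\hP$, and define
\[
\psi(\theta)=1-\hE[\cos\theta\tau],\qquad I=\int_0^1\frac{d\theta}{\sqrt{\psi(\theta)}} .
\]
We say that $\tau$ has \emph{tail exponent} $\kappa\in(0,\infty)$ if $\hP(\tau>t)=t^{-\kappa+o(1)}$ as $t\to\infty$.

\begin{thm}\label{T2}
Let $d,k\ge2$, assume \eqref{R}, and let the starting points have the same parity.
\begin{enumerate}
\item[(i)] If $(d,k)\ne(2,2)$, the walkers a.s.\ meet finitely often.
\item[(ii)] If $d=k=2$ and $I=\infty$, they a.s.\ meet infinitely often.
\item[(iii)] If $d=k=2$ and $I<\infty$, they a.s.\ meet finitely often, provided that $\tau$ has a finite moment of some order $s>1$ or has a tail exponent.
\end{enumerate}
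In particular, two planar walkers meet infinitely often if $\hP(\tau>t)=O(t^{-2})$, and finitely often if $\tau$ has a tail exponent $\kappa<2$.
\end{thm}

Part (i) makes no assumption on the depth of the traps. Thus the phenomenon of \cite{DGP19} has no analogue under \eqref{R} in higher dimension. In the plane, traps even work against meetings. Heuristically, two walkers share only about $\sqrt n$ of their first $n$ sites, so the traps that put them out of step are much deeper than the traps they have in common.

We also obtain an analogue of the Erd\H os--Taylor law \cite{ET}.

\begin{thm}\label{T3}
Let $d=k=2$. Assume \eqref{R} and $\hE[\tau^4]<\infty$; both hold in the setting of Theorem \ref{T1}, after relabelling the axes. Let $\mathcal N_n$ be the number of meetings up to time $n$. There is $c_*\in(0,\infty)$ such that, for all starting points with the same parity, $\mathcal N_n/\log n$ converges in annealed law to the exponential distribution with mean $c_*$.
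\end{thm}

\begin{cor}\label{C}
Let $d=2$, and let $\omega(0,\cdot)$ have the Dirichlet distribution with positive parameters $(\alpha_e)$. Assume $(T')$, which holds for instance if $\sum_j|\alpha_{e_j}-\alpha_{-e_j}|>1$ \cite{Tou}. Put
\[
\kappa=2\sum_e\alpha_e-\max_j(\alpha_{e_j}+\alpha_{-e_j}).
\]
Two walkers with the same parity a.s.\ meet infinitely often if $\kappa>2$, and finitely often if $\kappa<2$. Three walkers a.s.\ meet finitely often.
\end{cor}

Theorem \ref{T1} uses the recent preprints \cite{OAI,RRSW} only to pass from directional transience to $(T')$. Theorem \ref{T2} does not depend on them. We do not treat walks that are transient in no direction. We also leave open the case $\kappa=2$ of Corollary \ref{C}, and the planar laws with $I<\infty$ that satisfy neither hypothesis in (iii).

\subsection{Sketch of the proof and organization of the paper}

In Section \ref{S2} we cut the paths at their common cut levels. At these levels, the relative positions $Y$ of the walkers and the lags $\Delta$ between their arrival times form a Markov chain. The construction is the joint regeneration structure of \cite{RS}, which extends that of \cite{SZ}; we give the proofs since we need three walkers and have no time moments. The chain is not a small perturbation of a random walk near the origin: the walkers interact whenever their paths are close, however large the lag is. We bound the number of such interactions with Lyapunov functions in the manner of Lamperti \cite{Lam}.

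In Section \ref{S3} we take the Fourier transform in the lag variable only. The resulting kernel loses a fixed fraction of its mass in about $1/\psi(\theta)$ steps. This gives a Green function estimate that holds for every law of $\tau$.

In Section \ref{S4} we combine this estimate with Esseen's inequality to obtain finitely many meetings. For two planar walkers, the lag at the zeros of $Y$ is a symmetric random walk, and we compare its Chung--Fuchs integral with $I$. A finer expansion gives Theorem \ref{T3}. The appendix contains two tail estimates for $\tau$.

\section{Regeneration and some useful estimates}\label{S2}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $\p$ and on fixed exponents, but not on the variables $y,n,r,\theta$ below.

\subsection{Ballisticity conditions}

Condition $(T')$ in direction $\ell$ means the following. For each $\zeta\in(0,1)$ and each unit vector $\ell'$ near $\ell$, the annealed probability of leaving $\{|x\cdot\ell'|\le L\}$ on the negative side is at most $e^{-cL^\zeta}$ for large $L$.

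\begin{fact}\label{F}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] \textnormal{(\cite[Corollary 5]{RRSW}, based on \cite{OAI}.)} Under uniform ellipticity, transience in direction $\ell$ implies $(T')$ in direction $\ell$.
\item[(b)] \textnormal{(\cite{Sz}; see \cite[Section 2.1]{CR} for elliptic environments.)} Under $(T')$, $S_n/|S_n|$ converges a.s.\ to a deterministic vector $\hat v$. In every direction $\ell'$ with $\ell'\cdot\hat v>0$, the walk is transient, and its maximal displacement before the first regeneration time has a finite stretched exponential moment.
\item[(c)] \textnormal{(\cite[Theorem 1]{BRS} with \cite[Theorem 1.1]{CR}.)} Assume $(T')$, and let $s>0$. Suppose that there are $a_e>0$ with $\E\prod_e\omega(0,e)^{-a_e}<\infty$ and $2\sum_ea_e-\max_e(a_e+a_{-e})>s$. Then the first regeneration time in direction $\hat v$ satisfies $\PP(\tau_1^{\hat v}>t)\le t^{-s+o(1)}$.
\end{enumerate}
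\end{fact}

A regeneration time in direction $e_1$ is the hitting time of a positive cut level. So by (b), $(T')$ implies \eqref{R} once the axes are labelled so that $\hat v\cdot e_1>0$. From now on we assume \eqref{R}.

\subsection{Common cut levels and blocks}

Let $k\le3$. For $y=(y_2,\dots,y_k)\in(\Z^{d-1})^{k-1}$, put $y_1=0$ and $\sep(y)=\min_{a<b}|y_a-y_b|$. Let $\PP^y$ be the annealed law of $k$ walkers started at the sites $(0,y_j)$. Let $\beta_k(y)$ be the probability that none of them goes below level $0$, and let $\hP^y$ be $\PP^y$ conditioned on this event.

\begin{lem}\label{Lcut}
We have $\beta_*:=\min_{k\le3}\inf_y\beta_k(y)>0$. For arbitrary starting points with highest level $n_0$, the annealed probability that there is no common cut level in $(n_0,n_0+m^2]$ is at most
\[
(1-\beta_*)^m+km\,\PP(R_1\ge m).
\]
\end{lem}

\begin{proof}
The event that $P_\omega^x(D=\infty)>0$ for some $x$ of level $0$ has positive probability and is invariant under the shift by $e_2$. Hence it has probability one. By ellipticity the walker can move within level $0$, so $P_\omega^0(D=\infty)>0$ a.s. Choose $u>0$ such that $\p(P_\omega^0(D=\infty)<u)\le1/6$. A union bound gives $\beta_k(y)\ge u^3/2$.

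For $1\le i\le m$, let $A_i$ be the event that each walker, after hitting level $n_0+im$, advances $m$ more levels before going below it. The paths up to their hitting times of level $n_0+im$ determine $A_1,\dots,A_{i-1}$, and they use only the environment below that level. So $A_i$ has conditional probability at least $\beta_*$. The probability that $A_i$ occurs although $n_0+im$ is not a common cut level is at most $k\PP(T_m<D<\infty)$. Since $D<\tau_1$ on $\{D<\infty\}$, this is at most $k\PP(R_1\ge m)$.
\end{proof}

Under $\hP^y$, let $0=L_0<L_1<\cdots$ be the common cut levels. The \emph{block} $B_i$ consists of the $k$ paths between their hitting times of $L_{i-1}$ and $L_i$, each translated to start at the origin. To a block we associate the following quantities:
\begin{itemize}
\item its width $\Lambda$, the number of levels it crosses;
\item its radius $\rho$, the largest distance from the origin reached by its paths;
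\item its duration $\lambda$, the largest length of its paths;
\item $Z=(Z_j)_{2\le j\le k}$, where $Z_j\in\Z^{d-1}$ is the transversal displacement of the $j$-th path minus that of the first;
\item $\delta=(\delta_j)_{2\le j\le k}$, where $\delta_j$ is the length of the $j$-th path minus that of the first.
\end{itemize}
We put $Y_i=y+\sum_{l\le i}Z(B_l)$ and $\Delta_i=\sum_{l\le i}\delta(B_l)$. We write $Y_i^{ab}$ for the position of walker $b$ relative to walker $a$ at level $L_i$.

\begin{lem}\label{Lmarkov}
Given $B_1,\dots,B_i$, the block $B_{i+1}$ has law $K(Y_i,\cdot)$, where
\begin{equation}\label{K}
K(y,B)=\PP^y(\text{the paths begin with }B)\,\frac{\beta_k(y+Z(B))}{\beta_k(y)} .
\end{equation}
For arbitrary starting points, the same description holds under the annealed law from the first common cut level above all of them. In that case $Y_0$ and $\Delta_0$ are the relative positions and the lags at that level.
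\end{lem}

\begin{proof}
Let $B$ have width $n$. Within $\{$no walker goes below $0\}$, the event $\{B_1=B\}$ says that the paths begin with $B$ and afterwards stay at levels $\ge n$. Indeed, on that event one can read from $B$ whether a lower level is a cut level. By the quenched Markov property, its quenched probability is a product of two factors. The first depends on the environment below level $n$, and the second on the environment at levels $\ge n$. These are independent, also when we impose any further event on the later paths. This proves \eqref{K} and shows that the walkers restart with law $\hP^{Y_1}$. The same argument applies to arbitrary starting points.
\end{proof}

For $k=1$ we call the blocks \emph{pieces}. Under $\hP$ they are i.i.d., with duration $\tau$ and a width that we denote by $W$. In a block of $k$ walkers, each path consists of at most $\Lambda$ pieces.

Let $Q$ be the law of the first block of $k$ walkers that are \emph{independent}, each with law $\hP$. The two lemmas hold in this case with the same proofs, and $Q(B)$ is the product of the annealed probabilities of the paths of $B$. By ellipticity, every block has positive mass under $Q$ and under each $K(y,\cdot)$. Under $Q$ the walkers are exchangeable. In particular $(Z,\delta)$ is symmetric when $k=2$.

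\begin{lem}\label{Lmom}
Statements \textnormal{(a)} and \textnormal{(b)} hold under $Q$, and under $K(y,\cdot)$ uniformly in $y$.
\begin{enumerate}
\item[(a)] The variables $\Lambda$ and $\rho$ have finite moments of all orders.
\item[(b)] If $F\ge0$ is a function of a piece and $1\le s<s'$, the sum of $F$ over all pieces of the block has $L^s$ norm at most $C\|F\|_{L^{s'}(\hP)}$.
\item[(c)] For $k\geq2$ and every $p$, $\ \sum_B|K(y,B)-Q(B)|\le C(1+\sep(y))^{-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
The moments of $\Lambda$ follow from Lemma \ref{Lcut}. Under $\hP^y$, the law of each walker is at most $\beta_*^{-1}\hP$. If $F_i$ is the value of $F$ on its $i$-th piece, H\"older's inequality gives
\[
\Big\|\sum_{i\le\Lambda}F_i\Big\|_s\le C\|F\|_{L^{s'}(\hP)}\sum_{i\ge1}\hP^y(\Lambda\ge i)^{1/s-1/s'} .
\]
This proves (b). Taking for $F$ the radius of a piece completes (a). The proof under $Q$ is the same.

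For (c), suppose first that $\sep(y')\ge2r$. For each walker, replace the event $\{D=\infty\}$ by the event that it leaves the open ball of radius $r$ around its starting point before time $D$. Each replacement costs at most $\PP(R_1\ge r)$. The new events are independent under $\PP^{y'}$, because the balls are disjoint. Hence
\[
|\beta_k(y')-\beta^k|\le2k\,\PP(R_1\ge r).
\]
Now take $r=\sep(y)/4$, which we may assume to be at least $1$. If $\rho(B)<r$, the paths of $B$ placed at $y$ are disjoint and $\sep(y+Z(B))\ge2r$. So \eqref{K} gives $K(y,B)=Q(B)(1+O(r^{-p}))$. Since $Q(\rho\ge r)=O(r^{-p})$ and both measures have mass one, (c) follows.
\end{proof}

\subsection{An estimate for the time spent close together}

Put
\[
w(y)=(1+|y|)^{-3},\qquad \gamma=1\ \text{ if }d=2,\qquad\gamma=1/2\ \text{ if }d\ge3 .
\]
For $k=2$, write $Kf(y)=\hE^y[f(Y_1)]$. By Lemma \ref{Lmom} and the Cauchy--Schwarz inequality, for every $p$ and every $1$-Lipschitz function $f$ on $\Z^{d-1}$,
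\begin{equation}\label{lip}
\big|Kf(y)-E_Q[f(y+Z)]\big|\le C(1+|y|)^{-p}.
\end{equation}
In particular $|\hE^y[Z(B_1)]|\le Cw(y)$.

\begin{lem}\label{Locc}
Let $k\in\{2,3\}$. For all $y$, all $a\ne b$ and all $n,r\ge1$,
\begin{align}
\hE^y\sum_{i<n}w(Y_i^{ab})&\le Cn^{\gamma/2},\label{occ1}\\
\hE^y\sum_{i<n}\un_{\{|Y_i^{ab}|\le r\}}&\le Cr\sqrt n.\label{occ2}
\end{align}
\end{lem}

\begin{proof}
We start with $k=2$. The covariance matrix $\Sigma$ of $Z$ under $Q$ is positive definite, since $Z$ can equal any unit vector. Put $f(0)=0$ and, for $y\ne0$,
\[
f(y)=|y|+\frac1{|y|}\quad\text{if }d=2,\qquad f(y)=(y\cdot\Sigma^{-1}y)^{1/4}\quad\text{if }d\ge3 .
\]
Use \eqref{lip} and Taylor's formula on $\{|Z|\le|y|/2\}$. As $|y|\to\infty$,
\[
Kf(y)-f(y)=\begin{cases}\Sigma\,|y|^{-3}+O(|y|^{-4}),&d=2,\\[2pt] \frac14\big(d-\frac52\big)(y\cdot\Sigma^{-1}y)^{-3/4}+O(|y|^{-5/2}),&d\ge3.\end{cases}
\]
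Thus $Kf-f\ge cw$ outside a finite set $V$.

To correct this on $V$, let $F=(f-\max_Vf)^+$. Then $KF\ge F$ everywhere: on $V$ because $F=0$, and elsewhere by Jensen's inequality. The chain can make repeated unit steps in a fixed direction, so $K^jF>0$ on $V$ for some $j$. For $A$ large, the function $f_*=f+A\sum_{i<j}K^iF$ therefore satisfies
\[
Kf_*-f_*=Kf-f+A(K^jF-F)\ge cw\quad\text{everywhere},
\]
and $0\le f_*\le C(1+|y|)^\gamma$. The bound on the mean of $Z$ gives $\hE^y|Y_n|^2\le|y|^2+Cn$. Hence
\[
\hE^y\sum_{i<n}w(Y_i)\le C\,\hE^yf_*(Y_n)\le C(|y|^2+n)^{\gamma/2}.
\]
This is \eqref{occ1} if $|y|\le\sqrt n$. In general, apply the strong Markov property when $Y$ first enters that ball. The earlier terms add up to at most $n\cdot n^{-3/2}\le1$.

Next let $\phi_r(y)=(r^2+|y|^2)^{1/2}$. This function is convex and $1$-Lipschitz. Its second derivative in any direction is at least $c/r$ on $\{|y|\le2r\}$. Since $Z$ is symmetric under $Q$ and can be a unit vector, \eqref{lip} gives
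\begin{equation}\label{phi}
K\phi_r(y)-\phi_r(y)\ge\frac cr\un_{\{|y|\le r\}}-Cw(y).
\end{equation}
Split $Y_n-y$ into a martingale and a drift. By \eqref{occ1}, $\hE^y|Y_n-y|\le C\sqrt n$. Summing \eqref{phi} along the chain now yields \eqref{occ2}.

Finally let $k=3$. Under $\hP^y$, the law of the pair $(S^{(a)},S^{(b)})$ is, up to translation, at most $\beta_*^{-1}\hP^{y_b-y_a}$. On $\{L_n\le C_0n\}$, the levels $L_0,\dots,L_{n-1}$ are among the first $C_0n$ common cut levels of this pair. So the case $k=2$ bounds both sums on this event. For a large integer $C_0$, Lemma \ref{Lmom}(a) and Chebyshev's inequality for martingales give $\hP^y(L_n>C_0n)\le C/n$. Both sums are at most $n$, which finishes the proof.
\end{proof}

\subsection{Excursions in the plane}

Let $d=k=2$. Put $H=\inf\{i\ge1:Y_i=0\}$ and $H_N=H\wedge\inf\{i\geq0:|Y_i|\ge N\}$. Define
\[
\mu(y)=\hE^0\,\#\{0\le i<H:Y_i=y\}.
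\]

\begin{lem}\label{Lexc}
We have $\sum_y\mu(y)w(y)<\infty$ and, for $N\ge1$,
\[
\hE^0[H_N]\le\sum_{|y|\le N}\mu(y)\le CN,\qquad\hP^0(H_N<H)\le C/N .
\]
In particular $H<\infty$ a.s., and $\mu$ is the invariant measure of $Y$ with $\mu(0)=1$.
\end{lem}

\begin{proof}
Let $f(0)=0$ and $f(y)=|y|-1/|y|$ otherwise. As in the previous proof, $f-Kf\ge cw$ outside a finite set $V$. Let $g(y)=\hE^y\#\{0\le i<H:Y_i\in V\}$. This function is bounded, since $Y$ is irreducible and $V$ is finite. For $A$ large, $F=f+Ag\geq0$ satisfies
\[
F(y)-\hE^y[F(Y_1);Y_1\ne0]\ge cw(y)\qquad\text{for all }y.
\]
Consequently, for every bounded stopping time $U\le H$,
\[
c\,\hE^0\sum_{i<U}w(Y_i)+\hE^0[F(Y_U);U<H]\le F(0).
\]
This gives $\sum\mu w<\infty$. Since $F(y)\ge|y|-1$, it also gives $\hE^0|Y_U|\le C$. Taking $U=H_N\wedge n$ and letting $n\to\infty$ bounds $\hP^0(H_N<H)$. Finally, sum \eqref{phi} with $r=N$ up to $U=H\wedge n$. Since $\phi_N(Y_U)-\phi_N(0)\le|Y_U|$, we obtain $\sum_{|y|\le N}\mu(y)\le CN$.
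\end{proof}

\section{Fourier estimates for the lags}\label{S3}

Let $k\in\{2,3\}$ and $\theta=(\theta_2,\dots,\theta_k)\in[-1,1]^{k-1}\setminus\{0\}$. Put
\[
\Psi(\theta)=\sum_j\psi(\theta_j),\qquad \an{u}=|e^{\ii u}-1| .
\]
Then $\an{u+u'}\le\an u+\an{u'}$ and $\an u^2=2(1-\cos u)$. Since $\hP(\tau=1)>0$, we have $c|\theta|^2\le\Psi(\theta)\le4$.

\subsection{Walkers in independent environments}

\begin{lem}\label{Lchar}
For $\xi\in[-\pi,\pi]^{(d-1)(k-1)}$,
\begin{equation}\label{char}
\big|E_Q[e^{\ii(\xi\cdot Z+\theta\cdot\delta)}]\big|^2\le1-c\big(|\xi|^2+\Psi(\theta)\big).
\end{equation}
If $k=2$, we also have $E_Q[1-\cos\theta\delta]\le C\psi(\theta)$.
\end{lem}

\begin{proof}
Let $X=\xi\cdot Z+\theta\cdot\delta$, and let $X'$ be an independent copy. Since $Q(Z=0,\delta=0)>0$,
\[
1-|E_Qe^{\ii X}|^2=E[1-\cos(X-X')]\ge c\,E_Q\an X^2 .
\]
Consider the two blocks in which walker $j\ge2$ makes a transversal step $\pm e$ followed by $e_1$, while the others make the single step $e_1$. They contribute at least $c(1-\cos\theta_j\cos(\xi_j\cdot e))$ to $E_Q\an X^2$. As $|\theta_j|\le1$, we deduce $E_Q\an X^2\ge c(|\xi|^2+|\theta|^2)$. It follows that
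\[
\Gamma:=E_Q\an{\theta\cdot\delta}^2\le2E_Q\an X^2+C|\xi|^2\le CE_Q\an X^2 .
\]
So \eqref{char} will follow from
\begin{equation}\label{goal}
\Psi(\theta)\le C(\Gamma+|\theta|^2).
\end{equation}

Put $\theta_1=-\sum_{j\ge2}\theta_j$, so that $\psi(\theta_a)\le C\Psi(\theta)$ for $1\le a\le k$. Fix $j\ge2$, and condition on the first piece of walker $j$, of width $n$ and duration $t$. Let $E_n$ be the event that $n$ is a cut level of all other walkers. On $E_n$ the block ends at level $n$, and
\begin{equation}\label{tri}
\an{\theta_jt}\le\an{\theta\cdot\delta}+\sum_{a\ne j}\an{\theta_aT_n^{(a)}} .
\end{equation}
Fix an integer $n_0$, and distinguish two cases.

If $n\le n_0$, use \eqref{tri} on the part of $E_n$ where the other walkers go straight to level $n$. This event has probability at least $c(n_0)>0$, and on it the last sum is at most $Cn_0|\theta|$.

If $n>n_0$, use \eqref{tri} on all of $E_n$. Under $\hP$, level $n$ is a cut level with probability $\PP(T_n<D)\ge\beta$. Hence $E_n$ has probability at least $\beta^{k-1}$. On $E_n$, the time $T_n^{(a)}$ is the total duration of at most $n$ initial pieces. So $E_Q[\an{\theta_aT_n^{(a)}}^2;E_n]\le2n^2\psi(\theta_a)$.

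Averaging over the first piece of walker $j$, we obtain
\[
2\psi(\theta_j)=\hE\an{\theta_j\tau}^2\le C(n_0)(\Gamma+|\theta|^2)+C\,\Psi(\theta)\,\hE[W^2;W>n_0],
\]
where the last constant does not depend on $n_0$. Sum over $j$ and take $n_0$ large. This proves \eqref{goal}.

For the upper bound, let $k=2$. Let $N$ be the number of pieces of walker $1$ in the block, and let $t_1,t_2,\dots$ be the durations of its successive pieces. Under $Q$, the event $\{N\ge i\}$ is independent of $t_i$, and $N\le\Lambda$. By symmetry and Minkowski's inequality,
\[
\|\an{\theta\delta}\|_2\le2\sum_{i\ge1}\|\an{\theta t_i}\un_{\{N\ge i\}}\|_2\le2\sqrt{2\psi(\theta)}\sum_{i\ge1}Q(\Lambda\ge i)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Walkers in the same environment}

Define $K_\theta^i(y,y')=\hE^y[e^{\ii\theta\cdot\Delta_i};Y_i=y']$. By Lemma \ref{Lmarkov}, this is the $i$-th power of a kernel $K_\theta$. Put $\|K^i_\theta\|=\sup_y\sum_{y'}|K^i_\theta(y,y')|$. This norm is submultiplicative and at most $1$.

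\begin{prop}\label{Pgreen}
For all $y$,
\[
\sum_{i\ge0}\sum_{y'}|K_\theta^i(y,y')|\,w(y'_2)\le C\,\Psi(\theta)^{-\gamma/2}.
\]
\end{prop}

\begin{proof}
We show that $\|K_\theta^n\|\le3/4$ for some $n\le C/\Psi(\theta)$. Splitting the sum over $i$ into groups of length $n$ and applying \eqref{occ1} to each group then proves the proposition.

\emph{Independent blocks.} Let $q=(d-1)(k-1)$. For $m$ independent blocks of law $Q$, let $Q_\theta^m(z)$ be the expectation of $e^{\ii\theta\cdot\Delta_m}$ on the event that the $Z$'s add up to $z$. By Plancherel's identity and \eqref{char},
\[
\sum_z|Q_\theta^m(z)|^2\le Cm^{-q/2}e^{-cm\Psi(\theta)}.
\]
Let $a\ge1$. Apply the Cauchy--Schwarz inequality for $|z|\le a\sqrt m$, and Chebyshev's inequality for $|z|>a\sqrt m$, recalling that $Z$ is centred. We get
\[
\sum_z|Q_\theta^m(z)|\le Ca^{q/2}e^{-cm\Psi(\theta)}+Ca^{-2}.
\]
Choose $a$ large, and then $M$ large. With $m=\lceil M/\Psi(\theta)\rceil$, this sum is at most $1/4$.

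\emph{Distant walkers.} Suppose that $\sep(y)>r:=A\sqrt m$. By Kolmogorov's inequality, the chain with independent blocks keeps a separation of at least $r/2$ during $m$ steps, except with probability $C/A^2$. While it does so, Lemma \ref{Lmom}(c) couples each of its blocks with the corresponding block under $\hP^y$, with failure probability at most $C/r^2$. The two laws of $(B_1,\dots,B_m)$ are therefore within $C/A^2$ in total variation. For a large constant $A$,
\[
\sum_{y'}|K_\theta^m(y,y')|\le1/2\qquad\text{whenever }\sep(y)>r.
\]

\emph{Arbitrary positions.} Take $n'=A'm$ with $A'$ a large integer. By \eqref{occ2},
\[
\frac1{n'}\sum_{i<n'}\hP^y(\sep(Y_i)\le r)\le\frac{Cr}{\sqrt{n'}}\le\frac12 .
\]
So for every $y$ there is $i<n'$ with $\hP^y(\sep(Y_i)>r)\ge1/2$. For this $i$ we have $\sum_{y'}|K_\theta^{i+m}(y,y')|\le3/4$, and further steps do not increase the sum. Hence $\|K_\theta^{n'+m}\|\le3/4$.
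\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{Finitely many meetings}

For $k\in\{2,3\}$ and integers $u\ge1$, put
\[
h(u)=u^{k-1}\int_{[-1/u,1/u]^{k-1}}\Psi(\theta)^{-\gamma/2}\,d\theta .
\]

\begin{prop}\label{Pfin}
If $\hE[h(\tau)^s]<\infty$ for some $s>1$, then the $k$ walkers a.s.\ meet finitely often, whatever their starting points.
\end{prop}

\begin{proof}
Define the nondecreasing function
\[
G(u)=\sup_{y,t}\ \sum_{i\ge0}\hE^y\big[w(Y_i^{12});\,|\Delta_i-t|_\infty\le u\big]\ \ge1 .
\]
Esseen's inequality \cite{Ess} bounds the mass that a finite measure $\nu$ on $\Z^{k-1}$ gives to a cube of radius $u$ by $Cu^{k-1}\int_{[-1/u,1/u]^{k-1}}|\hat\nu|$. (One integrates a product of Fej\'er kernels against $\nu$.) Apply it to $\nu=\hP^y(Y_i=y',\Delta_i\in\cdot)$. By Proposition \ref{Pgreen}, $G\le Ch$.

Covering a cube by smaller ones gives $G(au)\le Ca^{k-1}G(u)$ for integers $a\ge1$. The duration $\lambda$ of a block is at most $\Lambda$ times the longest duration of its pieces. So $G(\lambda)$ is at most $C\Lambda^{k-1}$ times the sum of $G$ over the durations of its pieces. Fix $s'\in(1,s)$. By Lemma \ref{Lmom} and H\"older's inequality,
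\begin{equation}\label{Gmom}
\sup_y\sum_BK(y,B)\,(1+2\rho(B))^3\,G(\lambda(B))^{s'}<\infty .
\end{equation}

Condition on the paths up to the first common cut level above the starting points. This fixes $Y_0$ and $\Delta_0$, and only finitely many meetings occur below that level. Each walker visits the levels in $[L_i,L_{i+1})$ only during the block $B_{i+1}$. A meeting at these levels thus requires
\[
|Y_i^{12}|\le2\rho(B_{i+1})\qquad\text{and}\qquad|\Delta_i|_\infty\le\lambda(B_{i+1}).
\]
Put $G_i=G(|\Delta_i|_\infty\vee1)$. By \eqref{Gmom} and Markov's inequality, this event has conditional probability at most $Cw(Y_i^{12})G_i^{-s'}$ given $B_1,\dots,B_i$.

For $v\ge1$, the set $\{t:G(|t|_\infty\vee1)\le v\}$ is empty, a cube, or the whole lattice. In each case the definition of $G$ shows that $\sum_i\hE^{Y_0}[w(Y_i^{12});G_i\le v]\le v$; the supremum over $t$ in that definition accounts for $\Delta_0$. The expected number of blocks containing a meeting is therefore at most
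\[
C\sum_{l\ge0}2^{-ls'}2^{l+1}<\infty .
\]
Each block contains finitely many meetings, so the proof is complete.
\end{proof}

\begin{lem}\label{Ljensen}
For any law of $\tau$, the function $h_0(u)=u\int_0^{1/u}\psi(\theta)^{-1/4}d\theta$ satisfies $\hE[h_0(\tau)^3]<\infty$.
\end{lem}

\begin{proof}
Let $p(u)=\hP(\tau\ge u)$, and suppose $p(u)>0$. By Jensen's inequality,
\[
\psi(\theta)^{-1/4}\le p(u)^{-1/4}\,\hE\big[(1-\cos\theta\tau)^{-1/4}\,\big|\,\tau\ge u\big].
\]
For $t\ge u$, the quantity $u\int_0^{1/u}(1-\cos\theta t)^{-1/4}d\theta$ is the average of a fixed integrable periodic function over $[0,t/u]$. It is therefore bounded, and $h_0(u)\le Cp(u)^{-1/4}$. Finally $\hP(p(\tau)\le v)\le v$ for all $v\geq0$, so $\hE[p(\tau)^{-3/4}]<\infty$.
\end{proof}

\subsection{Infinitely many meetings}

Let $d=k=2$. The chain $(Y,\Delta)$ preserves the set $\mathcal E=\{(y,t)\in\Z^2:y+t\text{ even}\}$. It is irreducible on $\mathcal E$, because the four moves $(\pm1,\pm1)$ are always possible. Walkers with the same parity have $(Y_0,\Delta_0)\in\mathcal E$, and each visit to $(0,0)$ is a meeting.

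Under $\hP^0$, let $U_m$ be the value of $\Delta$ at the $m$-th return of $Y$ to $0$. By Lemmas \ref{Lmarkov} and \ref{Lexc}, $(U_m)$ is a random walk whose steps are distributed as $\Delta_H$. Exchanging the two walkers shows that it is symmetric.

\begin{prop}\label{Prec}
For $0<\theta\le1$, we have $1-\hE^0[\cos\theta\Delta_H]\le C\sqrt{\psi(\theta)}$. If $I=\infty$, the chain $(Y,\Delta)$ is recurrent on $\mathcal E$.
\end{prop}

\begin{proof}
Enlarge the probability space so that, given the past, $(B_{i+1},B^\circ_{i+1})$ is a maximal coupling of $K(Y_i,\cdot)$ and $Q$. Let $\Delta^\circ$ be the lag process of the blocks $B^\circ_i$. Write $\psi=\psi(\theta)$.

The variable $\an{\theta\delta}$ is at most the sum of $\an{\theta t}$ over the durations $t$ of the pieces of the block. By Lemma \ref{Lmom}(b), its $L^{3/2}$ norm is at most $C\sqrt\psi$, under $Q$ and under every $K(y,\cdot)$. H\"older's inequality and Lemma \ref{Lmom}(c) then give
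\[
\hE^0\big[\an{\theta\delta(B_{i+1})-\theta\delta(B^\circ_{i+1})}\,\big|\,\text{past}\big]\le C\sqrt\psi\;w(Y_i).
\]
Summing over $i<H_N$ and using $\sum\mu w<\infty$, we get
\[
\hE^0\an{\theta\Delta_{H_N}-\theta\Delta^\circ_{H_N}}\le C\sqrt\psi .
\]
Next, by the symmetry of $\delta$ under $Q$ and Lemma \ref{Lchar},
\[
\hE^0[\cos\theta\Delta_i^\circ-\cos\theta\Delta^\circ_{i+1}\mid\text{past}]=\cos(\theta\Delta_i^\circ)\,E_Q[1-\cos\theta\delta]\le C\psi .
\]
Hence $\hE^0[1-\cos\theta\Delta^\circ_{H_N}]\le C\psi\,\hE^0[H_N]$. With Lemma \ref{Lexc}, these bounds yield
\[
1-\hE^0[\cos\theta\Delta_H]\le2\hP^0(H_N<H)+C\psi\,\hE^0[H_N]+C\sqrt\psi\le C\Big(\frac1N+N\psi+\sqrt\psi\Big).
\]
The choice $N=2/\sqrt\psi$ proves the first claim. If $I=\infty$, it follows that $\int_0^1(1-\hE^0\cos\theta\Delta_H)^{-1}d\theta=\infty$. By the Chung--Fuchs criterion \cite{CF}, the symmetric walk $(U_m)$ is recurrent. So $(0,0)$ is a recurrent state of the irreducible chain $(Y,\Delta)$.
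\end{proof}

\subsection{The number of meetings}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\psi(\theta)\le C\theta^2$, so $(Y,\Delta)$ is recurrent. The chain reaches $(0,0)$ after an a.s.\ finite time, which does not affect the limit. We may therefore work under $\hP^0$. By Lemma \ref{Lmom}(b), $\lambda$ has uniformly bounded moments of every order less than $4$.

\emph{Step 1: there is $a>0$ with $1-\hE^0[\cos\theta\Delta_H]\sim a\theta$ as $\theta\downarrow0$.}
Put
\[
\sigma^2=E_Q[Z^2],\qquad b=\sigma^{-2}E_Q[Z\delta],\qquad\eta=\delta-bZ,\qquad \varsigma^2=E_Q[\eta^2].
\]
Then $E_Q[Z\eta]=0$. Also $\varsigma>0$, since $(Z,\delta)$ can equal both $(1,1)$ and $(1,-1)$. Let $\alpha=\theta\varsigma/\sigma$ and
\[
M_i=\exp\big(-\alpha|Y_i|+\ii\theta(\Delta_i-bY_i)\big).
\]
Thus $|M_i|\le1$, $M_0=1$ and $M_H=e^{\ii\theta\Delta_H}$. Given $Y_i=y$, we have $M_{i+1}=M_ie^X$, where $X=-\alpha(|y+Z|-|y|)+\ii\theta\eta$ is evaluated on the next block.

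Replace $|y+Z|-|y|$ by $\operatorname{sgn}(y)Z$, and $K(y,\cdot)$ by $Q$. Then the mean of $X$ vanishes, and for $y\neq0$ so does the mean of $X^2$, because $\alpha^2\sigma^2=\theta^2\varsigma^2$. By Lemma \ref{Lmom} and H\"older's inequality, the true means satisfy
\[
\hE^y[X]=\theta g(y),\qquad|g(y)|\le Cw(y),\qquad|\hE^y[X^2]|\le C\theta^2w(y),
\]
where $g$ does not depend on $\theta$. Moreover,
\[
|M_i|\,|e^X-1-X-X^2/2|\le|X|^3\big(e^{-\alpha|y|/2}+\un_{\{|Z|>|y|/2\}}\big).
\]
The mean of the right side is at most $C\theta^3(e^{-\alpha|y|/2}+w(y))$. By Lemma \ref{Lexc}, $\sum_y\mu(y)e^{-\alpha|y|/2}\le C/\theta$. Summing the increments of $M$ up to time $H$ gives
\[
\hE^0[e^{\ii\theta\Delta_H}]-1=\theta\,\hE^0\sum_{i<H}M_ig(Y_i)+O(\theta^2)=\theta\sum_y\mu(y)g(y)+o(\theta),
\]
by dominated convergence. The left side is real and nonpositive, so it equals $-a\theta+o(\theta)$ for some $a\ge0$. The renewal identity and Proposition \ref{Pgreen} give
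\[
\frac1{1-\hE^0[\cos\theta\Delta_H]}=\sum_{i\ge0}K_\theta^i(0,0)\le\frac C\theta ,
\]
and therefore $a>0$.

\emph{Step 2: visits to $(0,0)$.}
The walk $(U_m)$ lives on $2\Z$, and its steps take the values $0$ and $2$ with positive probability. By Step 1, $U_m/m$ converges to a Cauchy law of scale $a$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives $\hP^0(U_m=0)\sim2/(\pi am)$. By the Darling--Kac theorem \cite{DK} with index zero, the number of zeros of $U$ up to time $m$, divided by $\log m$, converges to the exponential law with mean $2/(\pi a)$.

The number of zeros of $Y$ up to step $n$ is $n^{1/2+o(1)}$ in probability. The upper bound follows from \eqref{occ1}. For the lower bound, Lemma \ref{Lexc} with $N=\sqrt n$ gives $\hE^0[H\wedge n]\le C\sqrt n$. So $m$ excursions last more than $n$ steps with probability at most $Cm/\sqrt n$. By monotonicity, the number of visits of $(Y,\Delta)$ to $(0,0)$ up to step $n$, divided by $\log n$, converges to the exponential law with mean $1/(\pi a)$.

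\emph{Step 3: all meetings.}
The cycles between successive visits to $(0,0)$ are i.i.d. The measure $(y,t)\mapsto\mu(y)$ on $\mathcal E$ is invariant for $(Y,\Delta)$ and equals $1$ at $(0,0)$. It is therefore the mean occupation measure of a cycle. Fix a block started from relative position $y$. Its number of meetings, summed over all initial lags $t$, is at most $\lambda^2\un_{\{|y|\le2\rho\}}$. The mean number $m_*$ of meetings in a cycle thus satisfies
\[
1\le m_*\le\sum_y\mu(y)\sum_BK(y,B)\,\lambda(B)^2\un_{\{|y|\le2\rho(B)\}}\le C\sum_y\mu(y)w(y)<\infty .
\]
By the law of large numbers and Step 2, the number of meetings in the first $n$ blocks, divided by $\log n$, converges to the exponential law with mean $c_*=m_*/(\pi a)$.

All meetings up to time $n$ belong to the first $n+1$ blocks. For $\varepsilon>0$, both walkers complete the first $\lfloor n^{1-\varepsilon}\rfloor$ blocks by time $n$ with probability tending to one, since $\lambda$ has bounded mean. Letting $\varepsilon\to0$ proves the limit law.
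\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T2}]
For (i), it suffices to treat two walkers when $d\ge3$ and three walkers when $d=2$. In the first case, $h=2h_0$. In the second, $\Psi(\theta)^{-1/2}\le\psi(\theta_2)^{-1/4}\psi(\theta_3)^{-1/4}$, so $h\le4h_0^2$. In both cases $\hE[h(\tau)^{3/2}]<\infty$ by Lemma \ref{Ljensen}, and Proposition \ref{Pfin} applies.

Part (ii) follows from Proposition \ref{Prec}. If $\hP(\tau>t)=O(t^{-2})$, then $\psi(\theta)\le C\theta^2\log(2/\theta)$, so that $I=\infty$.

For (iii), we have $h(u)=2u\int_0^{1/u}\psi^{-1/2}\le2Iu$. Proposition \ref{Pfin} thus applies if $I<\infty$ and $\hE[\tau^s]<\infty$ for some $s>1$. This covers all tail exponents $\kappa>1$. Suppose now that $\tau$ has a tail exponent $\kappa<2$. For every $\varepsilon\in(0,1)$, as $\theta\downarrow0$,
\[
\psi(\theta)\ge c\,\theta^{2\varepsilon}\,\hP\big(\theta^{-(1-\varepsilon)}<\tau\le\theta^{-1}\big)=\theta^{2\varepsilon+\kappa(1-\varepsilon)+o(1)} .
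\]
Hence $\psi(\theta)\ge\theta^{\kappa+o(1)}$. This gives $I<\infty$ and $h(u)\le u^{\kappa/2+o(1)}$. So $\hE[h(\tau)^{3/2}]<\infty$, and Proposition \ref{Pfin} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Fact \ref{F}(a) and (b), we may assume $(T')$, $\hat v\cdot e_1>0$ and \eqref{R}. Under uniform ellipticity, the hypothesis of Fact \ref{F}(c) holds for every $s$. By Proposition \ref{Ptail} below, $\tau$ has moments of all orders. Theorem \ref{T2} now gives the result. This also justifies the claim about the hypotheses of Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Label the axes so that $\hat v\cdot e_1>0$. Then \eqref{R} holds, and $\tau$ has tail exponent $\kappa$ by Proposition \ref{Pdir} below. Apply Theorem \ref{T2}.
\end{proof}

\section{Appendix: about the tail of the regeneration time}

\begin{prop}\label{Ptail}
Under the hypotheses of Fact \ref{F}\textnormal{(c)}, if $\hat v\cdot e_1>0$, then $\hP(\tau>t)\le t^{-s+o(1)}$.
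\end{prop}

\begin{proof}
Let $\tau_j^{\hat v}$ be the successive regeneration times in direction $\hat v$. Each of them advances the walk by at least $1$ in that direction. Their increments after the first are distributed as $\tau_1^{\hat v}$ conditioned on an event of positive probability \cite{SZ}. If $R_1<r$ with $r$ an integer, then $\tau_1\le\tau_r^{\hat v}$. Therefore
\[
\beta\,\hP(\tau>t)\le\PP(R_1\ge r)+Cr\,\PP(\tau_1^{\hat v}>t/r).
\]
Take $r=\lceil t^\varepsilon\rceil$, use \eqref{R} and Fact \ref{F}(c), and let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{Pdir}
In the setting of Corollary \ref{C}, with $\hat v\cdot e_1>0$, the variable $\tau$ has tail exponent $\kappa$.
\end{prop}

\begin{proof}
We have $\E\prod_e\omega(0,e)^{-a_e}<\infty$ whenever $a_e<\alpha_e$ for all $e$. So Proposition \ref{Ptail} applies for every $s<\kappa$, which gives the upper bound.

For the lower bound we use the usual two-site trap, as in \cite{Tou,BRS}. Let $j$ attain the maximum in the definition of $\kappa$. Consider the event that the six transition probabilities leading out of $\{0,e_j\}$ all lie in $[1/(2t),1/t]$. By the form of the Dirichlet density, it has probability at least $ct^{-\kappa}$ for large $t$. On this event, with quenched probability at least $c$, the walker oscillates in $\{0,e_j\}$ for a time between $2t$ and $3t$, and then leaves by a step $e_1$.

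We require this last step to start from $e_1$ if $j=1$, and from $0$ if $j=2$. It then reaches a new level, lying above both sites of the trap. With probability $\beta$, independently of the above, the walker never goes below that level again. In this case $D=\infty$. Also $\tau_1>t$, since the walker is at level $0$ after time $t$. Thus $\hP(\tau>t)\ge ct^{-\kappa}$.
\end{proof}

\end{document}
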